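\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{The complexity of Hecke traces on holomorphic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the trace of the Hecke operator $T_p$ on cusp forms of level $N$ and any fixed even weight is \#P-complete under randomised reductions, even when $p$ is prime and $N$ is square-free and factored. The same holds for twist-minimal spaces, and for counting the points of $X_0(N)$ over $\F_p$. Deciding whether some elliptic curve over $\F_p$ has a cyclic $N$-isogeny is NP-complete under randomised reductions. We also show that, under the randomised exponential time hypothesis, the Eichler--Selberg trace formula is optimal up to the value of its exponent among algorithms polynomial in $\log N$.
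\end{abstract}

\maketitle

\section{Introduction}
Traces of Hecke operators are the raw material for much of the computational theory of modular forms. They yield bases of cusp form spaces, they underlie the tables of newforms in the LMFDB (see \cite{LMFDB}), and in weight 2 they count the points of modular curves over finite fields. In \cite{Child}, Child sieved the Eichler--Selberg trace formula to twist-minimal spaces in order to make these computations cheaper. This raises the question of how cheap they can be made.

There are two contrasting methods for the trace of $T_p$ at level $N$. The trace formula takes time polynomial in $p$ and $\log N$, once $N$ is factored. The method of Galois representations takes time polynomial in $\log p$ and $N$, under the generalised Riemann hypothesis (GRH). In fixed weight the trace has only $O(\log pN)$ digits, so one might hope for an algorithm which is polynomial in both logarithms.

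In this paper we show that such an algorithm would solve every counting problem in \#P (Theorem \ref{thm:count}). It is already NP-hard to tell whether $X_0(N)$ has an $\F_p$-point other than a cusp (Theorem \ref{thm:exist}). Under standard hypotheses from complexity theory, every algorithm which is polynomial in $\log N$ must cost a positive power of $p$, as the trace formula does (Theorem \ref{thm:time}). These results apply to all algorithms, whether or not they are based on a trace formula.

The method of Galois representations goes back to Schoof \cite{Schoof}. It was developed for modular forms by Edixhoven, Couveignes and their collaborators in \cite{EC}, and extended in \cite{Bruin} and \cite{Zeng}. The closest earlier lower bound known to us is due to Bach and Charles \cite{BC}, who related the coefficients of a fixed eigenform at composite indices to integer factorisation. That argument says nothing about prime indices. Counting points on plane curves given by sparse polynomials was shown to be \#P-complete under randomised reductions in \cite{GKS}, where the hard instance is written into the equation of the curve. For curves of polynomially bounded degree the problem is unlikely to be NP-hard, by \cite{RSV}. Our results are also in the tradition of the NP-completeness theorems of Manders and Adleman \cite{MA} on quadratic congruences and of Sardari \cite{Sardari} on strong approximation.

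The proof rests on the observation that the level acts as a filter. A suitable $N$ removes from the trace formula every discriminant whose vector of prime exponents lies outside a prescribed affine subspace over $\F_2$. The remaining terms are weighted by class numbers, which we cannot control individually. We show that, after summation over many small primes and for most $p$, they add up to a multiple of a weight enumerator of the subspace with exponentially small relative error. This is precise enough to count the solutions of a Boolean formula.

Several of the tools are borrowed. The use of random quadratic characters to recognise squares is due to Adleman \cite{Adleman}, the hardness of finding short vectors in affine subspaces to Berlekamp, McEliece and van Tilborg \cite{BMT}, and thinning by random linear equations to Valiant and Vazirani \cite{VV}. Our large sieve follows the method of Duke and Kowalski \cite{DK}, and the passage from satisfiability to sums from lists is in the spirit of \cite{PW}.

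Section \ref{sec:results} recalls the trace formula and states the results. Section \ref{sec:structure} constructs the levels and the subspaces, Section \ref{sec:evaluate} evaluates the resulting sums of class numbers, and Section \ref{sec:derive} derives the three theorems.

\section{Complexity of Hecke traces}\label{sec:results}
\subsection{Preliminary theory}
Fix an even weight $k\ge2$, on which implied constants may depend. The letters $p$, $q$ and $\ell$ denote primes, and $\omega(n)$ is the number of primes dividing $n$. The level $N$ is always square-free and coprime to $p$. We write $\cS_k(N)$ for the space of cusp forms of weight $k$ on $\Gamma_0(N)$, and $\cS_k^{\min}(N)$ for the span of the newforms which are not twists of newforms of lower level. As $N$ is square-free, this is the whole newform space.

Let $H(\Delta)$ be the Hurwitz class number. For $t^2<4p$ put
\[
P_k(t,p)=\frac{\alpha^{k-1}-\overline\alpha^{k-1}}{\alpha-\overline\alpha},
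\qquad\text{where }\alpha^2-t\alpha+p=0.
\]
For $\eta=\pm1$ we define the normalised elliptic term
\begin{equation}\label{eq:elliptic}
\cE_k^\eta(p,N)=\sum_{t^2<4p}P_k(t,p)H(4p-t^2)\prod_{q\mid N}\frac12\left(1+\eta\leg{t^2-4p}{q}\right).
\end{equation}
Suppose that $N>1$ and that every prime factor of $N$ exceeds $4p$. The trace formulae of \cite[Theorem 12.4.11]{CS} and \cite[Theorem 2.1]{Child} then read:
\begin{equation}\label{eq:trace}
\begin{split}
\Tr T_p|\cS_k(N)&=-2^{\omega(N)-1}\cE_k^{+}(p,N)-2^{\omega(N)}+1_{k=2}(p+1),\\
\Tr T_p|\cS^{\min}_k(N)&=\mu(N)\left(-2^{\omega(N)-1}\cE_k^{-}(p,N)+1_{k=2}(p+1)\right).
\end{split}
\end{equation}
For such $N$, computing either trace is therefore the same as computing the corresponding elliptic term. By the Eichler--Shimura relation we also have
\begin{equation}\label{eq:points}
\#X_0(N)(\F_p)=p+1-\Tr T_p|\cS_2(N).
\end{equation}

\begin{definition}
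The \emph{isogeny problem} asks, given $p$ and $N$, whether some elliptic curve over $\F_p$ has an $\F_p$-rational cyclic isogeny of degree $N$.
\end{definition}

A curve has such an isogeny exactly when Frobenius has an eigenline in its $q$-torsion for each $q\mid N$. By Deuring's theorem (see \cite{Waterhouse}), the traces of Frobenius over $\F_p$ are the integers $t$ with $t^2<4p$. So the answer is yes if and only if, for one of these $t$, the polynomial $T^2-tT+p$ has a root mod $N$. For $N$ as in (\ref{eq:trace}), this says that $\cE_2^+(p,N)\ne0$.

We next recall some complexity theory. By a \emph{formula} we mean a conjunction of $m$ clauses, each a disjunction of at most three literals. Deciding whether a formula is satisfiable is NP-complete, and counting the satisfying assignments of the variables occurring in it is \#P-complete \cite{Valiant}. Our algorithms and reductions are randomised, and are required to be correct with probability at least $2/3$. The randomised exponential time hypothesis (ETH) asserts that, for some $c_0>0$, no algorithm decides satisfiability in time $O(2^{c_0m})$. This is equivalent to the usual statement in terms of variables by \cite{IPZ}.

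\begin{definition}
An \emph{XOR instance} consists of $u$ lists of vectors over $\F_2$, all of one dimension. A \emph{solution} is a choice of one entry from each list such that the chosen vectors sum to zero. For fixed $u$, the problem \emph{$u$-XOR} asks whether a solution exists, given $u$ lists of $L$ vectors of dimension at most $L$.
\end{definition}

Meeting in the middle solves $u$-XOR in time $L^{u/2+O(1)}$. The \emph{XOR conjecture} asserts that time $L^{\lceil u/2\rceil-o(1)}$ is necessary (see \cite{DLSV}).

Finally, we need the prime number theorem for characters, with the theorem of Landau and Page (see \cite[Chapters 14 and 20]{Davenport}). There is $c>0$ such that, for large $x$, every non-trivial primitive character $\chi$ of conductor at most $\exp\sqrt{\log x}$ satisfies
\begin{equation}\label{eq:pnt}
\sum_{x<q\le2x}\chi(q)=O\big(x\exp(-c\sqrt{\log x})\big),
\end{equation}
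with at most one exception. The exceptional character is real, and its conductor tends to infinity with $x$. Its exceptional zero makes a negative contribution, so (\ref{eq:pnt}) still holds for it as an upper bound. We write $\ell^*(x)$ for the largest prime factor of its conductor, and take $x$ so large that $\ell^*(x)\ge5$. Conditions on $\ell^*(x)$ are void when there is no exception.

It was recently proved in \cite{OpenAI} (see also \cite{Guo}) that a real zero $\beta<1$ of the $L$-function of a real primitive character of conductor $f\ge3$ satisfies $(1-\beta)\log f\gg1$. For small enough $c$ there is consequently no exception to (\ref{eq:pnt}). We use this only for $\eta=-1$, that is, for twist-minimal spaces. The other results are independent of it.

\subsection{Results}
In each theorem the input is a prime $p$ and a square-free level $N$ coprime to $p$, written in binary, together with the prime factors of $N$.

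\begin{theorem}\label{thm:count}
Fix an even weight $k\ge2$. Computing any one of
\[
\Tr T_p|\cS_k(N),\qquad \Tr T_p|\cS_k^{\min}(N),\qquad \#X_0(N)(\F_p)
\]
is \#P-complete under randomised polynomial-time Turing reductions. Two evaluations suffice to count the satisfying assignments of a formula.
\end{theorem}

\begin{theorem}\label{thm:exist}
The isogeny problem is NP-complete under randomised polynomial-time many-one reductions.
\end{theorem}

\begin{theorem}\label{thm:time}
Let $\delta,C>0$, and suppose that one of the problems in Theorems \ref{thm:count} and \ref{thm:exist} can be solved in time $O(p^\delta(\log N)^C)$. Then for every $u\ge2$ the problem $u$-XOR can be solved in time $O_u(L^{2\delta u+C'})$, where $C'$ depends only on $C$. In particular:
\begin{enumerate}
\item if ETH holds with constant $c_0$, then $\delta\ge c_0/6$;
\item if the XOR conjecture holds, then $\delta\ge1/4$.
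\end{enumerate}
\end{theorem}

For comparison, the trace formula achieves every $\delta>1$. Under GRH it achieves every $\delta>1/2$, by computing class numbers as in \cite{HM} (see \cite{Charles}). For the isogeny problem, trying each $t$ achieves every $\delta>1/2$ unconditionally. So, assuming the XOR conjecture and GRH, the best exponent for each problem lies between $1/4$ and $1/2$. We do not determine it. The levels we construct have many prime factors and are much larger than $p$, and the case of prime level remains open.

Theorem \ref{thm:exist} also separates the curves $X_0(N)$ from the curves $X_1(N)$. Some elliptic curve over $\F_p$ has a rational \emph{point} of square-free order $N$ if and only if some $t\equiv p+1\pmod N$ has $t^2<4p$, which is decided by one division.

\section{Structural theory}\label{sec:structure}
Let $\cL$ be a finite set of odd primes. We identify $\F_2^{\cL}$ with the set of positive square-free integers composed of primes in $\cL$, by taking exponents. Affine subspaces of $\F_2^\cL$ are specified by linear equations.

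\subsection{Selecting terms of the trace formula}
For square-free $d\ge1$, the contribution of the field $\Q(\sqrt{-d})$ to the elliptic term of level 1 is:
\begin{equation}\label{eq:W}
W_k(p,d)=\sum_{\substack{t\in\Z,\ v\ge1\\ t^2+dv^2=4p}}P_k(t,p)H(dv^2).
\end{equation}
We say that $d$ \emph{occurs} for $p$ if this sum has at least one term.

\begin{lemma}\label{lem:select}
Let $n$ be a large integer, $x=2^{n^3}$ and $\eta=\pm1$. Let $\cL$ be a set of odd primes with product at most $2^n$ and with $\ell^*(x)\notin\cL$, and let $\cA\subseteq\F_2^\cL$ be a non-empty affine subspace. In time polynomial in $n$, and with probability at least $1-2^{-n}$, we can find a factored square-free $N>1$, with all prime factors in $(x,2x]$, such that
\begin{equation}\label{eq:select}
\cE_k^\eta(p,N)=\sum_{d\in\cA}W_k(p,d)
\end{equation}
for every prime $p$ with $4p\le2^n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup of $\Q^\times/\Q^{\times2}$ generated by the numbers $-d$ with $d\in\cA$, so that $|\Gamma|\le2^{n+1}$. An affine subspace over $\F_2$ is closed under sums of an odd number of elements. Hence the negative elements of $\Gamma$ are exactly the $-d$ with $d\in\cA$. Define a character $\epsilon$ of $\Gamma$ by $\epsilon(g)=1$ for $g>0$ and $\epsilon(g)=\eta$ for $g<0$, and put
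\[
\cQ=\left\{q\in(x,2x]:\leg gq=\epsilon(g)\text{ for all }g\in\Gamma\right\}.
\]
For a square-free integer $h$ with $|h|\le2^n$, orthogonality gives:
\begin{equation}\label{eq:orth}
\sum_{q\in\cQ}\leg hq=\frac1{|\Gamma|}\sum_{g\in\Gamma}\epsilon(g)\sum_{x<q\le2x}\leg{gh}q.
\end{equation}
The characters here have conductor at most $4^{n+1}$, and the error in (\ref{eq:pnt}) is $o(x/(|\Gamma|\log x))$. When $h=1$ none of them is exceptional, since $\ell^*(x)\notin\cL$. Thus $|\cQ|\sim x/(|\Gamma|\log x)$.

Now let $h\notin\Gamma$, so that every character in (\ref{eq:orth}) is non-trivial. Then $\eta\sum_{q\in\cQ}\leg hq\le o(|\cQ|)$. For $\eta=1$ all the signs $\epsilon(g)$ are positive, and this needs only the upper bound in (\ref{eq:pnt}). For $\eta=-1$ we use the absence of exceptional characters. So $\leg hq=\eta$ for a proportion at most $1/2+o(1)$ of $q\in\cQ$.

By quadratic reciprocity, the conditions defining $\cQ$ are linear equations over $\F_2$ in the symbols $\leg{-1}q$ and $\leg q\ell$ for $\ell\in\cL$. Choose a uniformly random solution. Then choose a uniformly random class mod $4\prod_{\ell\in\cL}\ell$ with these symbols, and a uniformly random integer of that class in $(x,2x]$. By the estimate for $|\cQ|$, this integer is prime with probability $\gg1/\log x$. Conditional on this, each element of $\cQ$ arises with probability $(1+o(1))/|\cQ|$. So $O(n^5)$ trials produce $5n$ independent primes, except with probability at most $4^{-n}$. Let $N$ be the product of the distinct ones.

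For a square-free $d\le2^n$ outside $\cA$, the probability that $\leg{-d}q=\eta$ for all $q\mid N$ is at most $(2/3)^{5n}$. We have $2^n(2/3)^{5n}+4^{-n}\le2^{-n}$, so we may assume that this happens for no such $d$. The product in (\ref{eq:elliptic}) is then 1 if the square-free part of $4p-t^2$ lies in $\cA$, and 0 otherwise.
\end{proof}

\subsection{Encoding formulae as subspaces}
\begin{lemma}\label{lem:xor}
Given a formula with $m$ clauses and an integer $u\le m$, we can construct an XOR instance whose solutions are in bijection with the satisfying assignments. It has $u$ lists of at most $8^{\lceil m/u\rceil}$ vectors of dimension $O(m^3)$, and the construction takes time $8^{\lceil m/u\rceil}m^{O(1)}$.
\end{lemma}

\begin{proof}
Split the clauses into $u$ groups of at most $\lceil m/u\rceil$. The $i$-th list has an entry for each assignment of the variables in group $i$ which satisfies that group. There is a coordinate for each variable and each pair of groups containing it. In this coordinate, entries of those two lists record the value of the variable, and all other entries are 0. The chosen vectors sum to zero exactly when the partial assignments agree.
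\end{proof}

Suppose that the entries of an XOR instance are labelled by distinct odd primes. The \emph{code} $\cC$ of the instance is the set of square-free products of labels which use an odd number of entries from each list, and for which the corresponding vectors sum to zero. It is an affine subspace, possibly empty. The elements of $\cC$ with $u$ prime factors correspond to the solutions, and all other elements have at least $u+2$ prime factors.

To \emph{thin} an affine subspace of $\F_2^\cL$ by $i$ equations is to intersect it with the solutions of $i$ linear equations, whose coefficients and constant terms are independent and uniformly random.

\begin{lemma}\label{lem:thin}
Let $S$ be a subset of the subspace and put $\lambda=2^{-i}|S|$. The number of elements of $S$ which survive thinning has mean $\lambda$. If $\lambda>0$, it is non-zero with probability at least $1-1/\lambda$, and equals 1 with probability at least $\lambda-\lambda^2$.
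\end{lemma}

\begin{proof}
Each element survives with probability $2^{-i}$, and these events are pairwise independent. The first bound is Chebyshev's inequality. A given element is the only survivor with probability at least $2^{-i}(1-\lambda)$, which gives the second.
\end{proof}

\section{Evaluating the selected terms}\label{sec:evaluate}
Let $m$ be a large integer, and set:
\begin{equation}\label{eq:params}
y=m^{12},\qquad X=2^{m^{13}},\qquad Z=2^{20m}.
\end{equation}
Fix $r\in\{1,\dots,100\}$, and let $M$ be the product of the primes $\ell\le y$ with $\ell\equiv1\pmod4$ and $\ell\equiv r\pmod{101}$. The freedom in $r$ will let us avoid the prime $\ell^*(x)$. We have $M=\exp(O(y))$ and $\omega(M)=o(y)$. Put
\[
\Lambda=\prod_{\ell\mid M}\left(1+\ell^{-1/2}\right),\qquad\text{so that}\qquad\log\Lambda\asymp\frac{m^6}{\log m}.
\]
We call an integer $e$ \emph{admissible} if it is square-free, $e\equiv1\pmod4$, $1<e\le\exp(m^5)$, and all its prime factors exceed $Z$. This section proves the following.

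\begin{lemma}\label{lem:main}
For all but $O(X\exp(-m^{9/2}))$ primes $p\in(X,2X]$ with $p\equiv1\pmod3$, there are real numbers
\[
A_p\ge p^{(k-1)/2}\Lambda\exp(-m^{5/2})\qquad\text{and}\qquad\gamma_p(b)=O(1)
\]
such that every admissible $e$ with $p\equiv1\pmod e$ satisfies:
\[
\sum_{a\mid M}W_k(p,3ae)=A_p\frac{2^{\omega(e)}}{\sqrt e}\Bigg(1+\sum_{\substack{1<b\le Z\\ b\text{ square-free}}}\gamma_p(b)\leg be+O(Z^{-1/2})\Bigg).
\]
\end{lemma}

We will expand $W_k$ in Hecke characters. The genus characters give the main term, and the others are small in mean square over $p$.

\subsection{A large sieve}
Let $\xi$ be a primitive Hecke character of an imaginary quadratic field $K$, of infinity type $(\alpha/\overline\alpha)^j$ with $j\in\Z$. We call $\xi$ \emph{dihedral} if its Galois conjugate is $\xi^{-1}$ and $\xi^2\ne1$. Its \emph{size} is the maximum of $|j|$, the absolute discriminant of $K$ and the norm of its conductor. For any Hecke character $\xi$ of $K$ we write $\lambda_\xi(p)$ for the sum of $\xi(\fp)$ over the ideals $\fp$ of norm $p$.

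\begin{lemma}\label{lem:sieve}
Let $X,Q\ge2$. For any set of at most $Q$ dihedral characters of size at most $Q$, of possibly different fields, and any complex numbers $c_\xi$, we have:
\[
\sum_{X<p\le2X}\Big|\sum_\xi c_\xi\lambda_\xi(p)\Big|^2\ll\left(X\log^3X+X^{3/4}Q^{O(1)}\right)\sum_\xi|c_\xi|^2.
\]
\end{lemma}

\begin{proof}
Extend $\lambda_\xi$ multiplicatively to square-free $n$. It is real and bounded by $2^{\omega(n)}$. By positivity it suffices to bound the norm of the matrix
\[
J(\xi,\xi')=\sum_{n\ge1}\mu^2(n)\lambda_\xi(n)\lambda_{\xi'}(n)\exp(-n/X).
\]
Every entry is $O(X\log^3X)$. The two-dimensional representation $\pi_\xi$ of the Weil group of $\Q$ induced by $\xi$ is irreducible and self-dual. Such a representation is induced from at most three quadratic fields, and from two characters of each. So for each $\xi$ there are at most six $\xi'$ with $\pi_{\xi'}\simeq\pi_\xi$.

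Consider any other $\xi'$, with field $K'$. If $K'=K$ then $L(s,\pi_\xi\otimes\pi_{\xi'})=L(s,\xi\xi')L(s,\xi/\xi')$. Otherwise it is the Hecke $L$-function over $KK'$ of the product of the pull-backs of $\xi$ and $\xi'$. These Hecke characters are non-trivial, by Frobenius reciprocity, and their archimedean components are trivial on the positive reals. The $L$-function is therefore entire, and by convexity it is at most $(Q(2+|s|))^{O(1)}$ in absolute value for $\Re s\ge3/4$.

The Dirichlet series $\prod_\ell(1+\lambda_\xi(\ell)\lambda_{\xi'}(\ell)\ell^{-s})$ is this $L$-function times an Euler product. For $\Re s\ge3/4$ the factors of the latter are $1+O(\ell^{-3/2})$ at unramified primes, and $O(1)$ at the $O(\log Q)$ others. Mellin inversion on the line $\Re s=3/4$ gives $J(\xi,\xi')\ll X^{3/4}Q^{O(1)}$. The lemma follows by summing absolute values along a row.
\end{proof}

\subsection{Expansion in characters}
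Let $p\in(X,2X]$ and $d=3ae$, with $a\mid M$ and $e$ admissible. Then $d$ is square-free, $d\equiv3\pmod4$ and $3<d\le\exp(O(y))$. The field $K=\Q(\sqrt{-d})$ has discriminant $-d$, units $\pm1$ and quadratic character $\chi(\ell)=\leg\ell d$. Its order of conductor $f$ has class number
\begin{equation}\label{eq:hf}
h(-df^2)=h(-d)f\prod_{\ell\mid f}\left(1-\frac{\chi(\ell)}\ell\right)
\end{equation}
by \cite[Theorem 7.24]{Cox}, and $h(-d)\ll\sqrt d\log d\ll y\sqrt d$. Summing (\ref{eq:hf}) over $f\mid v$, and checking on prime powers, we get:
\[
H(dv^2)=h(-d)\,v\sum_{f\mid v}g_d(f),\qquad g_d(f)=\frac1f\prod_{\ell\mid f}(1-\chi(\ell)).
\]
The terms of (\ref{eq:W}) correspond to the principal ideals $(\alpha)$ of norm $p$, where
\[
\alpha=\frac{t+v\sqrt{-d}}2=\sqrt p\exp(i\theta),\qquad0<\theta<\pi.
\]
Here $v=2\sqrt{p/d}\sin\theta$ and $P_k(t,p)=p^{k/2-1}\Phi(\theta)/\sin\theta$, with $\Phi(\theta)=\sin((k-1)\theta)$. Hence:
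\begin{equation}\label{eq:w}
w(p,d):=\frac{W_k(p,d)}{2p^{(k-1)/2}}=\frac{h(-d)}{\sqrt d}\sum_{(\alpha)}\Phi(\theta)\sum_{f\mid v}g_d(f).
\end{equation}
The extension of $\Phi$ from $[0,\pi]$ with period $\pi$ is continuous and piecewise smooth. So $\Phi(\theta)=\sum_j\Phi_j\exp(2ij\theta)$ with $\Phi_j\ll(1+j^2)^{-1}$. As $k$ is even, $\Phi_0=2/(\pi(k-1))$ is positive.

We truncate to $f\le F$ and $|j|\le F$, where $F=\exp(y)$. Since $\omega(v)\le m^{13}$, we have
\[
\sum_{f\mid v}g_d(f)\sqrt f\le\prod_{\ell\mid v}\left(1+\frac2{\sqrt\ell-1}\right)\le\exp(O(m^{13/2})).
\]
The truncation therefore changes (\ref{eq:w}) by at most $yF^{-1/2}\exp(O(m^{13/2}))$, which is $O(F^{-1/3})$.

Let $\Xi(d,f,j)$ be the set of characters $\xi$ of the group of fractional ideals of $K$ prime to $f$ which satisfy $\xi((\beta))=(\beta/\overline\beta)^j$ for all $\beta\in\Z+f\mathcal O_K$ prime to $f$. These ideals $(\beta)$ generate a subgroup of index $h(-df^2)$ by \cite[Proposition 7.22]{Cox}, so there are $h(-df^2)$ such characters. They are trivial on rational ideals, and so are inverted by conjugation. Now $f\mid v$ if and only if $\alpha\in\Z+f\mathcal O_K$. Orthogonality gives:
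\begin{equation}\label{eq:expand}
w(p,d)=\sum_{f\le F}\sum_{|j|\le F}\frac{\Phi_j\,g_d(f)h(-d)}{\sqrt d\,h(-df^2)}\sum_{\xi\in\Xi(d,f,j)}\lambda_\xi(p)+O(F^{-1/3}).
\end{equation}

\subsection{The dihedral terms}
Let $R(p,e)$ be the contribution to (\ref{eq:expand}) of the characters with $\xi^2\ne1$, summed over $a\mid M$. Fix $e$, $f$ and $j$. As $a$ and $\xi$ vary, the underlying primitive characters are distinct and dihedral. Their number and sizes are at most $Q=\exp(O(y))=X^{o(1)}$. By (\ref{eq:hf}) we have $g_d(f)^2h(-d)/h(-df^2)\ll f^{-5/2}$, so their coefficients $c_\xi$ in (\ref{eq:expand}) satisfy:
\[
\sum_{a,\xi}|c_\xi|^2\le|\Phi_j|^2\sum_{a\mid M}\frac{g_d(f)^2h(-d)^2}{d\,h(-df^2)}\ll\frac{|\Phi_j|^2}{f^{5/2}}\sum_{a\mid M}\frac y{\sqrt a}=\frac{|\Phi_j|^2y\Lambda}{f^{5/2}}.
\]
We apply Lemma \ref{lem:sieve}, and sum over $f$ and $j$ by Minkowski's inequality, to get:
\[
\sum_{X<p\le2X}|R(p,e)|^2\ll y\Lambda X\log^3X.
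\]
There are at most $\exp(m^5)$ admissible $e$. It follows that
\begin{equation}\label{eq:R}
|R(p,e)|\le\Lambda^{3/4}\quad\text{for all admissible }e,
\end{equation}
except for at most $X\exp(m^5)m^{O(1)}\Lambda^{-1/2}\ll X\exp(-m^5)$ primes $p$.

\subsection{The genus terms}
If $\xi^2=1$ then $j=0$ and $\xi$ is a genus character of discriminant $-df^2$. We recall the relevant genus theory from \cite[\S3]{Cox}. The assigned characters of this discriminant are the $\leg\cdot\ell$ for odd $\ell\mid df$, with $\leg{-4}\cdot$ if $4\mid f$, and with $\leg8\cdot$ if $8\mid f$. If there are $\nu$ of them then there are $2^{\nu-1}$ genera. They all take the value 1 at $p$ if and only if $p$ splits in $K$ and its two prime factors lie in the principal genus. Hence the sum of $\lambda_\xi(p)$ over the genus characters is the product of $1+\psi(p)$ over the assigned characters $\psi$. We write this as:
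\[
G_p(d)\prod_{\substack{\ell^i\parallel f\\ \ell\nmid d}}\kappa_p(\ell^i),\qquad G_p(d)=\prod_{\ell\mid d}\left(1+\leg p\ell\right),
\]
where $\kappa_p(\ell^i)\in[0,4]$ depends only on $p$ and $\ell^i$. By (\ref{eq:hf}), the genus terms of (\ref{eq:expand}) add up to
\[
\Phi_0\frac{G_p(d)}{\sqrt d}\sum_{f\le F}\frac1{f^2}\prod_{\ell\mid f}\frac{1-\chi(\ell)}{1-\chi(\ell)/\ell}\prod_{\substack{\ell^i\parallel f\\ \ell\nmid d}}\kappa_p(\ell^i).
\]
The summand is multiplicative in $f$, and lies between 0 and $8^{\omega(f)}f^{-2}$. Its value at a power of $\ell$ depends on $d$ only through $\chi(\ell)$. Completing the sum gives:
\begin{equation}\label{eq:genus}
\Phi_0\frac{G_p(d)}{\sqrt d}\prod_\ell c_{p,\ell}(\chi(\ell))+O(F^{-1/3}),
\end{equation}
for functions $c_{p,\ell}:\{0,\pm1\}\to[1,1+11\ell^{-2}]$ which are independent of $d$.

\begin{proof}[Proof of Lemma \ref{lem:main}]
The primes $\ell>Z$ contribute a factor $1+O(1/Z)$ to the product in (\ref{eq:genus}). For $\ell\le Z$ we have $\chi(\ell)=\leg\ell{3a}\leg\ell e$ with $\leg\ell e=\pm1$. So the factor at $\ell$ has the form $\alpha_\ell+\beta_\ell\leg\ell e$, where $1\le\alpha_\ell\le1+11\ell^{-2}$ and $|\beta_\ell|\le11\ell^{-2}$, and neither number depends on $e$. Multiplying out, the product is:
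\[
\sum_{\substack{b\le Z\\ b\text{ square-free}}}\gamma_{p,a}(b)\leg be+O(Z^{-1/2}),\qquad\gamma_{p,a}(1)\ge1,\quad\gamma_{p,a}(b)\ll b^{-3/2}.
\]
As $p\equiv1\pmod{3e}$, we have $G_p(d)=2^{\omega(e)+1}G_p(a)$. Put
\[
A_p(b)=\frac{4\Phi_0}{\sqrt3}p^{(k-1)/2}\sum_{a\mid M}\frac{G_p(a)}{\sqrt a}\gamma_{p,a}(b),\qquad A_p=A_p(1),\qquad\gamma_p(b)=\frac{A_p(b)}{A_p}.
\]
Since $G_p(a)\ge0$, we have $\gamma_p(b)=O(1)$, and the main terms of (\ref{eq:genus}) give the expression stated in the lemma. Moreover:
\[
\frac{A_p}{p^{(k-1)/2}}\gg\prod_{\ell\mid M}\left(1+\frac{1+\leg p\ell}{\sqrt\ell}\right)=\Lambda\exp\Bigg(\sum_{\ell\mid M}\frac1{\sqrt\ell}\leg p\ell+O(\log\log y)\Bigg).
\]
On a random reduced class mod $M$ the Legendre symbols are independent uniform signs, and $\sum_{\ell\mid M}1/\ell\ll\log\log m$. By Hoeffding's inequality, the sum in the exponential is below $-m^{5/2}/2$ for a proportion at most $\exp(-m^{9/2})$ of classes. As $M<X$, these classes contain $O(X\exp(-m^{9/2}))$ integers of $(X,2X]$. For all other $p$ we have the required lower bound on $A_p$.

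It remains to absorb the errors. Those in (\ref{eq:expand}) and (\ref{eq:genus}) sum over $a$ to $O(2^{\omega(M)}F^{-1/3})=O(1)$. With (\ref{eq:R}), the total error in $\sum_aW_k(p,3ae)$ is $O(p^{(k-1)/2}\Lambda^{3/4})$. Its ratio to $A_p/\sqrt e$ is $O(\Lambda^{-1/4}\exp(m^5))$, which is $O(1/Z)$.
\end{proof}

\section{Deriving the lower bounds}\label{sec:derive}
\subsection{Counting solutions}\label{sec:count}
Take a formula with $m$ clauses and $s\le8^m$ satisfying assignments. By repeating clauses we may assume that $m$ is large. Lemma \ref{lem:xor} gives an XOR instance with $m$ lists of at most 8 entries, and with $s$ solutions. We keep the parameters (\ref{eq:params}) and set:
\[
Y=2^{m^3},\qquad I=300m,\qquad n=m^{14},\qquad x=2^{n^3}.
\]
Choose the following independently and uniformly, taking all primes to be 1 mod 4:
\begin{itemize}
\item the residue $r$ which defines $M$;
\item a prime label in $(Y,Y+Y/Z]$ for each entry of each list;
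\item primes $\ell_i\in(Y^2,2Y^2]$ and $\ell_i',\ell_i''\in(Y,2Y]$ for $1\le i\le I$.
\end{itemize}
By the prime number theorem mod 4 with its classical error term, a proportion $\gg m^{-3}$ of the integers in each interval are such primes, so they can be sampled in polynomial time. Let $B=\exp(O(m^4))$ be their product, and let $\cL$ be the set of primes dividing $3MB$. With probability at least $99/100-o(1)$ the sampled primes are distinct, $\ell^*(X)\nmid3B$ and $\ell^*(x)\notin\cL$. We assume this from now on.

Next choose a uniformly random prime $p\in(X,2X]$ with $p\equiv1\pmod{3B}$. By (\ref{eq:pnt}) there are $\gg X/(B\log X)$ of these, so this too takes polynomial time. The conclusion of Lemma \ref{lem:main} holds for $p$ with probability $1-o(1)$.

Let $\cC$ be the code of the labelled instance. If it is empty then $s=0$ and we stop. Let $\cC'$ be the set of the $2^I$ products which contain, for each $i$, exactly one of the factors $\ell_i$ and $\ell_i'\ell_i''$. Then
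\begin{equation}\label{eq:A}
\cA=\{3ae_1e_2:a\mid M,\ e_1\in\cC,\ e_2\in\cC'\}
\end{equation}
is an affine subspace of $\F_2^\cL$. Each $e_1e_2$ is admissible and divides $p-1$.

The purpose of $\cC'$ is to remove the terms $b>1$ in Lemma \ref{lem:main}. Put
\[
\Omega(b)=\sum_{e_2\in\cC'}\frac{2^{\omega(e_2)}}{\sqrt{e_2}}\leg b{e_2}=\prod_{i\le I}\left(\frac2{\sqrt{\ell_i}}\leg b{\ell_i}+\frac4{\sqrt{\ell_i'\ell_i''}}\leg b{\ell_i'\ell_i''}\right).
\]

\begin{lemma}\label{lem:mix}
With probability $1-o(1)$, the sum of $|\Omega(b)|$ over square-free $b$ with $1<b\le Z$ is at most $\Omega(1)/Z$.
\end{lemma}

\begin{proof}
We use the product as the definition of $\Omega(b)$, and work with the unconditioned, independent choices of primes. Fix $b$. The upper bound in (\ref{eq:pnt}), applied to the characters of $\Q(\sqrt b)$ and $\Q(\sqrt{-b})$, shows that $\leg b{\ell_i}$ has mean at most $o(1)$. The mean of $\leg b{\ell_i'\ell_i''}$ is a square, and so lies in $[0,1]$. These two symbols are independent, and therefore differ with probability at least $1/3$.

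The two weights in the $i$-th factor have ratio between 1 and 3. When the symbols differ, the absolute value of this factor is thus at most half of its value at $b=1$. By independence, $|\Omega(b)|/\Omega(1)$ has mean at most $(5/6)^I\le Z^{-3}$. We sum over $b$ and apply Markov's inequality.
\end{proof}

The $s$ elements of $\cC$ with $m$ prime factors are all $Y^m(1+O(m/Z))$. The others exceed $Y^{m+2}$, and there are at most $8m$ labels. So Lemmas \ref{lem:main} and \ref{lem:mix} give:
\begin{equation}\label{eq:count}
\begin{split}
\sum_{d\in\cA}W_k(p,d)&=A_p\Omega(1)\left(1+O(Z^{-1/2})\right)\sum_{e_1\in\cC}\frac{2^{\omega(e_1)}}{\sqrt{e_1}}\\
&=A_p\Omega(1)\left(\frac2{\sqrt Y}\right)^m\left(s+O(2^{-7m})\right).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Define $\cA'$ as in (\ref{eq:A}), but with $\cC$ replaced by a single product of one label from each list. Then (\ref{eq:count}) holds for $\cA'$ with 1 in place of $s$, and with the same $A_p$ and $\Omega(1)$. Applying Lemma \ref{lem:select} to $\cA$ and $\cA'$ gives levels $N$ and $N'$ such that
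\[
\frac{\cE_k^\eta(p,N)}{\cE_k^\eta(p,N')}=s+O(2^{-4m})
\]
with probability at least $99/100-o(1)$. By (\ref{eq:trace}) and (\ref{eq:points}), two evaluations of any of the functions in the theorem determine such a quotient. Rounding it gives $s$.

In the other direction, take any square-free $N$ coprime to $p$, and expand the class numbers in the general trace formulae of \cite{CS} and \cite{Child}. The elliptic term becomes a sum over $t$ and over reduced binary quadratic forms of discriminant $t^2-4p$. Each summand is $P_k(t,p)$ times a product of explicit local factors at the primes of $N$, divided by the number of automorphs of the form. Twelve times this is an integer which is computable in polynomial time. Twelve times the elliptic term is thus a difference of two functions in \#P, and the other terms are computable in polynomial time.
\end{proof}

\subsection{Existence of isogenies}
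\begin{proof}[Proof of Theorem \ref{thm:exist}]
The problem is in NP, since $t$ and a root of $T^2-tT+p$ mod $N$ form a certificate. For hardness we use the construction of Section \ref{sec:count} with $k=2$. Let $S$ be the set of $d\in\cA$ which occur for $p$, and put $U=\Lambda Y^{-m/2-I}$.

Suppose that $s\ge1$. We have $\Omega(1)\ge Y^{-I}$, and the bound $H(\Delta)\ll\sqrt\Delta\log^2\Delta$ gives $W_2(p,d)\ll\sqrt p\log^2p$. So (\ref{eq:count}) implies:
\begin{equation}\label{eq:yes}
|S|\ge U\exp(-2m^{5/2}).
\end{equation}

Suppose instead that $s=0$. Every element of $\cC$ then exceeds $Y^{m+2}$, and so
\[
\sum_{d\in\cA}d^{-1/2}\le2^{8m+I}U/Y.
\]
If $t^2+dv^2=4p$ then $v\le\sqrt{8X/d}$, $|t|\le\sqrt{8X}$ and $t^2\equiv4-dv^2\pmod B$. For each $v$ the congruence confines $t$ to at most $2^{\omega(B)}$ classes mod $B$, and $B<\sqrt X$. So a given $d$ occurs for $O(2^{\omega(B)}X/(B\sqrt d))$ of the $\gg X/(B\log X)$ possible primes $p$. As $\omega(B)=O(m)$, the mean of $|S|$ over $p$ is at most
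\begin{equation}\label{eq:no}
2^{O(m)}U/Y.
\end{equation}

Compute an integer $i$ with $UY^{-1/2}\le2^i\le4UY^{-1/2}$. It is positive and $O(m^6)$, by the size of $\Lambda$. Thin $\cA$ by $i$ equations. By Lemma \ref{lem:thin}, with (\ref{eq:yes}) and (\ref{eq:no}), some element of $S$ survives with probability $1-o(1)$ if $s\ge1$, and with probability $o(1)$ if $s=0$.

If $\cC$ or the thinned subspace is empty, we output a fixed negative instance. Otherwise we apply Lemma \ref{lem:select} to the thinned subspace with $\eta=1$, and output $(p,N)$. All terms of (\ref{eq:W}) are positive when $k=2$. Hence $\cE_2^+(p,N)\ne0$ if and only if some element of $S$ has survived, and the reduction is correct with probability at least $99/100-o(1)$.
\end{proof}

\subsection{The exponent of $p$}
In the reductions above, $\log p$ is a high power of $m$. To keep $p$ small we replace Lemma \ref{lem:main} by the following result. Baier and Zhao \cite[Corollary and the remarks after it]{BZ} prove that, for each fixed $A$, all but $O(X(\log X)^{-A})$ square-free $d\le X$ have the property that the von Mangoldt function, summed over the values $t^2+d$ with $1\le t\le\sqrt X$, is $\gg\sqrt X/\log X$. Only $X^{1/3+o(1)}$ of these values are proper prime powers. Outside the same exceptional set we therefore have:
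\begin{equation}\label{eq:BZ}
\#\{1\le t\le\sqrt X:t^2+d\text{ is prime}\}\gg\frac{\sqrt X}{\log^2X}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:time}]
In each case the given algorithm decides whether $\cE_k^\eta(p,N)=0$, for some fixed $k$ and $\eta$ and for all $N$ as in (\ref{eq:trace}). Fix $u$, on which implied constants may now depend, and take an instance of $u$-XOR with $L$ large. We reset the parameters to:
\[
Y=\lceil L\log^2L\rceil,\qquad X=(2Y)^{2u},\qquad n=L^2,\qquad x=2^{n^3}.
\]
Append $u$ further lists, each consisting of $L$ zero vectors. There are $(1+o(1))L\log L$ primes in $(Y,2Y]$, and we label the $2uL$ entries by a uniformly random injection into them. Let $\cL$ be the set of labels and $\cC$ the code. The product of the labels is at most $2^n$, and $\ell^*(x)\notin\cL$ with probability $1-o(1)$.

If the instance has no solution, then every element of $\cC$ exceeds $Y^{2u+2}>8X$. So no element of $\cC$ occurs for any $p\le2X$.

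Suppose that there is a solution, and fix one. Its extensions to the appended lists give a set $\cD\subseteq\cC$ of $L^u=X^{1/2-o(1)}$ integers, all at most $X$. Each of them is uniformly distributed among the products of $2u$ distinct primes in $(Y,2Y]$, of which there are $\gg X(\log X)^{-2u}$. Take $A=2u+1$ above. By Markov's inequality, with probability $1-o(1)$ at least half of $\cD$ satisfies (\ref{eq:BZ}).

Let $\rho(h)$ count the representations $h=t^2+d$ with $1\le t\le\sqrt X$ and $d\in\cD$. For $d\ne d'$ the equation $t^2-t'^2=d'-d$ has $X^{o(1)}$ solutions, by the divisor bound. Hence:
\[
\sum_{p\le2X}\rho(p)\ge X^{1-o(1)},\qquad\sum_h\rho(h)^2\le|\cD|\sqrt X+|\cD|^2X^{o(1)}\le X^{1+o(1)}.
\]
By the Cauchy--Schwarz inequality, $X^{1-o(1)}$ primes $p\le2X$ have the form $t^2+d$ with $d\in\cD$. For each of them $d$ occurs, since $4p=(2t)^2+4d$.

The algorithm for $u$-XOR is now as follows. Sample $L$ integers uniformly from $[1,2X]$. For each prime $p$ among them, and each positive integer $i\le\log_2X+5$, thin $\cC$ by $i$ equations. If the result is non-empty, apply Lemma \ref{lem:select} to it and test whether $\cE_k^\eta(p,N)=0$. We repeat each test $O(\log L)$ times and take the majority. With probability $1-o(1)$, all the levels satisfy (\ref{eq:select}) and all the tests are correct. We report a solution if some value is non-zero.

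If there is no solution then every value is zero. If there is a solution then, as $X^{o(1)}=L^{o(1)}$, with probability $1-o(1)$ at least $\sqrt L$ of the samples are primes for which the set $S$ of occurring $d\in\cC$ is non-empty. For each of these, one value of $i$ has $2|S|\le2^i<4|S|$. By Lemma \ref{lem:thin}, exactly one $d\in S$ then survives with probability at least $3/16$. So this happens for some sample with probability $1-o(1)$, and for that sample $\cE_k^\eta(p,N)=W_k(p,d)$.

We check that this value is non-zero. As $d>3$, an integer $\alpha$ of norm $p$ in $\Q(\sqrt{-d})$ is unique up to sign and conjugation. Since $k$ is even, the terms of (\ref{eq:W}) are all equal. They could vanish only if $(\alpha/\overline\alpha)^{k-1}=1$. This is impossible, because $\alpha\ne\overline\alpha$ and the field has no non-trivial root of unity of odd order.

We have $p\le L^{2u+o(1)}$ and $\log N=O(n^4)=O(L^8)$. The given algorithm is called $L^{1+o(1)}$ times, and all other steps take time bounded by an absolute power of $L$. The total time is therefore $O_u(L^{2\delta u+C'})$.

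For the first consequence, apply Lemma \ref{lem:xor} to a formula with $m$ clauses. An empty list shows that the formula is unsatisfiable. Otherwise we repeat entries until each list has length $L=8^{\lceil m/u\rceil}$. Satisfiability is then decided in time $O_u(2^{(6\delta+3C'/u)m})$, and letting $u$ grow gives $6\delta\ge c_0$. For the second, the XOR conjecture gives $2\delta u+C'\ge u/2$ for every $u$, and so $\delta\ge1/4$.
\end{proof}

\end{document}
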